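# Point guards in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of covering a simple orthogonal polygon by the fewest point guards with rectangular vision. We prove that it can be solved exactly in linear time. The best previous exact algorithm is quadratic, and in linear time only constant-factor approximations were known. Within the same time bound we find a maximum witness set, which certifies optimality, and a minimum cover by $r$-stars with linearly many vertices in total.

## 1. Introduction

The worst case of the orthogonal art gallery problem has been understood since the 1980s. Kahn, Klawe and Kleitman [10] showed that $\lfloor n/4\rfloor$ guards suffice for a simple orthogonal polygon with $n$ vertices. The proofs of Győri [5] and O'Rourke [15] give the same bound for *rectangular vision* ($r$-vision), where two points see each other if the axis-parallel rectangle they span lies in the gallery.

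For a given gallery, finding the optimum is NP-hard under line of sight vision [17]. Under $r$-vision it is the *$r$-star cover problem*, which Keil [11] solved in 1986 for horizontally convex polygons. Worman and Keil [19] gave the first polynomial algorithm for all simple orthogonal polygons, with running time $\tilde O(n^{17})$. Linear or nearly linear algorithms are known for thin polygons [1] and for polygons with dents in at most three directions [3, 16].

In the general case, linear time has so far meant approximation. Lingas, Wasylewicz and Żyliński [12] obtained the ratio 3. Győri and Mezei [7] compared point guards with mobile guards and deduced a linear time $\frac83$-approximation of the *number* of guards. They asked whether a corresponding guard system can be constructed equally fast. The fastest exact algorithm is due to Mezei [13] and takes $O(n^2)$ time.

Our main result, Theorem 2, is an exact algorithm that runs in $O(n)$ time. It settles the complexity of the problem, and answers the question of [7] with ratio 1.

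To see the difficulty, take a square hall crossed by $a$ horizontal and $b$ vertical narrow corridors. A guard can serve one corridor of each direction, so the optimum is $\max(a,b)$. An exact algorithm must therefore solve a matching problem. Moreover, there are $\Omega(ab)$ essentially different points, and a linear time algorithm cannot list them.

We work with the $R$-trees of Győri, Hoffmann, Kriegel and Shermer [6] and the pixelation graph of [7], in the abstract form introduced in [13]. Like [7] and [13], we start from the greedy method for piercing paths of a rooted tree. Our layers are a rectilinear version of Suri's window partition [18]. Our merging step is the two-pair contraction of Hayward, Hoàng and Maffray [9], applied in the complement of an intersection graph. The equality between the numbers of guards and witnesses is known [19, 13], and goes back to [14] for staircase vision. What is new is a local rule that always finds a safe contraction, and that can be carried out in constant amortized time without constructing the graph.

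## 2. Definitions and preliminaries

A **rectilinear domain** is the closed region bounded by a simple polygon with axis-parallel sides. Throughout, $D$ is such a domain, given by the cyclic list of its $n$ vertices. Graphs have **nodes** and **edges**, and we identify a path with its node set.

Two points **see** each other if the smallest axis-parallel rectangle containing them lies in $D$. A **guard system** is a finite subset of $D$ whose points together see all of $D$. A **witness set** is a subset of $D$ no two points of which are seen from a common point. No witness set is larger than a guard system. An **$r$-star** is a rectilinear domain that has a one-point guard system.

We allow degenerate rectangles. Forbidding them, as in [7, 13], gives the same guard systems. Indeed, the region seen by a guard remains closed and loses only a subset of two lines.

A **chord** is a maximal horizontal or vertical segment in $D$. The two chords through a point $q$ are denoted by $h(q)$ and $v(q)$.

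**Lemma 1.** *Points $q,q'\in D$ see each other if and only if $h(q)$ meets $v(q')$ and $h(q')$ meets $v(q)$.*

*Proof.* The condition says that the boundary of the rectangle spanned by $q$ and $q'$ lies in $D$, and $D$ is simply connected. ∎

**Theorem 2.** *Given a rectilinear domain $D$ with $n$ vertices, one can compute deterministically in $O(n)$ time a guard system, a witness set, and a cover of $D$ by $r$-stars, all three of the same cardinality. In particular, all three are optimal. The $r$-stars have $O(n)$ vertices in total.*

The theorem is best possible in several respects. The input has to be read. If holes are allowed, the problem is NP-hard [1]. If the $r$-stars are required to be maximal, their description can have size $\Omega(n^2)$ ([3], see also [13]).

We use the usual random access machine, with constant time arithmetic on coordinates and on $O(\log n)$-bit words. We need three published tools.

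- **(T1)** The horizontal and the vertical trapezoidal decomposition of a simple polygon can be computed in linear time (Chazelle [2]).
- **(T2)** After linear preprocessing, lowest common ancestors in a rooted tree can be found in constant time (Harel and Tarjan [8]). Hence distances, membership in a path, and intersection of two paths can be evaluated in constant time.
- **(T3)** In a given rooted tree with $m$ nodes, some of them marked, any on-line sequence of $j$ operations "unmark a node" and "find the nearest marked ancestor of a node" takes $O(m+j)$ time (Gabow and Tarjan [4]).

## 3. Translating the problem to graphs

Following [13], a connected bipartite graph $G$ is **tree-based** if there are trees $T_H$ and $T_V$ on its two classes such that every neighborhood $N(x)$ is a path in the tree of the opposite class. Such a graph is given by the two trees and the two ends of each path $N(x)$. This description has linear size, even if $G$ has quadratically many edges.

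Call a chord **critical** if it contains a vertex of $D$. Removing the critical horizontal chords from $D$ leaves $O(n)$ **slabs** of the form $[a,b]\times(c,d)$. All horizontal chords of a slab meet the same vertical chords, and we represent them by the middle one. A critical chord represents itself.

The nodes of $T_H$ are these representatives. The middle chord of a slab is joined to the two critical chords containing its top and its bottom. Define $T_V$ in the same way from vertical chords. Let $G(D)$ join a node of $T_H$ to a node of $T_V$ if the two chords meet. Each point $q\in D$ is **represented** by the edge formed by the representatives of $h(q)$ and $v(q)$.

**Lemma 3** (cf. [6, 7, 13])**.** *The graph $G(D)$ is tree-based, has $O(n)$ nodes, and its description can be computed in $O(n)$ time.*

*Proof.* The graphs $T_H$ and $T_V$ are connected because $D$ is. They are acyclic because every middle chord separates $D$. A vertical chord passes alternately through critical horizontal chords and whole slabs, at increasing heights, so its neighborhood is a path. The same holds for horizontal chords. Adjacent nodes of either tree have a common neighbor in $G(D)$, so $G(D)$ is connected.

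The trees can be read off from the decompositions in (T1), together with the two sides of $D$ on which each chord ends. The critical chords containing these two sides are the ends of its neighborhood. ∎

A **box** is a product of two paths, one from each tree. We write the factors in whichever order is convenient. The **box of an edge** $xy$ is $N(x)\times N(y)$. An edge **sees** $xy$ if it belongs to this box. By Lemma 1, two points see each other exactly when their representing edges do.

| Rectilinear domain | Tree-based graph |
|---|---|
| Chord | Node |
| Point | Edge |
| Points that see a given point | Edges in a box |
| Guard system | Edge set meeting the box of every edge |

The following statement therefore contains the first two parts of Theorem 2. The $r$-stars are constructed in Section 5.3.

**Theorem 2′.** *Let $G$ be a tree-based graph with $m$ nodes, and let $F\subseteq E(G)$. There are sets $Z\subseteq E(G)$ and $Y\subseteq F$ with $|Z|=|Y|$ such that every edge of $F$ is seen by an edge of $Z$, and the boxes of the edges of $Y$ are pairwise disjoint. They can be computed in $O(m)$ time if $F=E(G)$, and in $O(m+|F|)$ time if $F$ is given as a list.*

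## 4. Proof of Theorem 2′

We first divide $G$ into layers. We then introduce four moves on families of boxes that preserve optimality, and use them to eliminate the layers one at a time. The heart of the proof is Lemma 9. The running time is treated in Section 5.

### 4.1. Layers

Take a node $\rho'$ of degree at most one in $T_H$. Attach to it a new leaf $\rho$ with $N(\rho)=N(\rho')$. The graph remains tree-based. We leave $F$ unchanged, and a guard placed on $\rho$ is moved to $\rho'$ at the end.

Root $T_H$ at $\rho$, and root $T_V$ at an end of $N(\rho)$. Let the **layer** $L_t$ consist of the nodes at distance $t$ from $\rho$ in $G$. The set
$$S_t=L_t\cup L_{t-2}\cup L_{t-4}\cup\cdots$$
is a subtree containing the root. This is clear for $t\le1$, and $S_{t+1}$ arises from $S_{t-1}$ by adding the paths $N(y)$, $y\in L_t$, each of which meets $S_{t-1}$.

A **pocket** is a component of the forest induced by a layer in its tree. Write $a\preceq b$ if $a$ and $b$ lie in the same pocket and $b$ is an ancestor of $a$ or equals $a$. From now on, *low*, *high*, *bottom* and *top* refer to this order. For $a\preceq b$, the path $[a,b]$ is called a **chain**. For $x\in L_{t+1}$ let
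$$U(x)=N(x)\cap L_t=N(x)\cap S_t .$$
This is a non-empty path.

**Claim 4.** *Let $y\in L_t$ and $x,x'\in L_{t+1}$.*

*(a) The set $N(y)\cap L_{t+1}$ consists of at most two chains, called the **tails** of $y$. They lie in different pockets, and each reaches the root of its pocket.*

*(b) If $x\preceq x'$, then $U(x)\subseteq U(x')$. If $x,x'$ lie in the same pocket and $U(x)$ meets $U(x')$, then $x$ and $x'$ are comparable.*

*(c) The path $U(x)$ is a chain.*

*Proof.* The case $t=0$ is immediate, so let $t\ge1$. Removing $U(y)$ from the path $N(y)$ leaves at most two subpaths, one attached at each end of $U(y)$. They lie outside the rooted subtree $S_{t-1}$, so they lead away from the root. The first node of each has its parent in $S_{t-1}$, and is therefore the root of a pocket. This proves (a), and (b) follows from (a).

For (c), let $w$ be the parent of the root of the pocket of $x$. We have just seen that $w$ is an end of $U(y)$ for every $y\in U(x)$. Thus $w\in L_{t-1}$, and the path $U(x)$ lies in a tail of $w$. ∎

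The **window** of a pocket $C\subseteq L_{t+1}$ is the chain $U(x)$, where $x$ is the root of $C$. It contains $U(x')$ for all $x'\in C$. Windows of different pockets are regarded as different. By Claim 4(a), *every node lies in at most two windows*.

Two sets **cross** if they meet and neither contains the other. By Claim 4(b), *if $U(x)$ and $U(x')$ cross, then $x$ and $x'$ lie in different pockets*.

**Claim 5.** *Let $t\ge1$.*

*(a) As $y$ ranges over a window in $L_t$, the paths $U(y)$ have a common end.*

*(b) If $y,y'\in L_t$ have two windows in common, then $U(y)=U(y')$.*

*(c) If $y\in L_t$, $y'\in S_t$, and $N(y')$ meets $N(y)$, then $N(y')$ meets $U(y)$.*

*Proof.* The common end in (a) is the node $w$ of the previous proof. In (b), the two pockets determine both ends of $U(y)$ and of $U(y')$. In (c), a common neighbor $x$ either lies in $U(y)$ or lies in $L_{t+1}$. In the latter case $y$ and $y'$ belong to the chain $U(x)$, so $U(y)$ and $U(y')$ are nested. ∎

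### 4.2. Four moves

Subtrees of a tree have the Helly property, and hence so do boxes: pairwise intersecting boxes have a common element. We modify a family of boxes by the following moves.

- **Discard** a member that contains another member.
- **Trim** a member to a smaller box that meets the same other members.
- **Merge** two intersecting members $c,d$ into $c\cap d$. The merge is **safe** if every member that meets $c$ but not $d$ intersects every member that meets $d$ but not $c$.
- **Fire** a member $b$ at an edge $g\in b$ of $G$, provided that every member meeting $b$ contains $g$. The edge $g$ becomes a guard, and all members containing it are removed.

**Lemma 6.** *Suppose that a sequence of moves, in which all merges are safe, empties a family and produces $j$ guards. Then every original box contains a guard, and there are $j$ pairwise disjoint original boxes.*

*Proof.* Each box that disappears contains a guard or a member of the next family. This gives the first statement.

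For the second, undo the moves in reverse order, maintaining a set $I$ of pairwise disjoint members. When a firing is undone, add the fired box to $I$. When a trim is undone, restore the larger box. A discard requires no change.

Suppose that a merge is undone and $c\cap d\in I$. By the Helly property, no other member of $I$ meets both $c$ and $d$. By safety, it cannot happen that one meets $c$ and another meets $d$. So we replace $c\cap d$ by $c$ if no other member of $I$ meets $c$, and by $d$ otherwise. ∎

### 4.3. Constructing the guards

An edge between $L_{t+1}$ and $L_t$ has **level** $t$. We start with the boxes of the edges of $F$, all of which have positive level. We perform one **stage** for each layer $L_t$, in decreasing order of $t$, ending with $t=0$. In stage $t$, the first factor of a box is the one in the tree containing $L_t$. The family contains boxes of the following kinds.

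| Kind | Box | Parameters |
|---|---|---|
| **Demand** $\delta(x,y)$ | $U(x)\times N(y)$ | $x\in L_{t+1}$, $y\in U(x)$ |
| **Slider** $\sigma(r,k)$ | $U(r)\times\{k\}$ | $r\preceq k$ in $L_{t+1}$ |
| **New slider** $\sigma(r,k)$ | $\{k\}\times U(r)$ | $r\preceq k$ in $L_t$ |
| **Future box** | $N(z)\times N(z')$ | $zz'\in F$ of level less than $t$ |

A slider is a guard that is committed to the chord $k$ but may still move along a part of it. The new sliders of stage $t$ are the sliders of stage $t-1$. The **top** of a demand or slider is the top of its first factor.

At the beginning of stage $t$, the family consists of sliders and of boxes of edges of level at most $t$.

**Phase 1.** Perform the following three steps.

1. Trim each remaining box $N(x)\times N(y)$ of level $t$ to $\delta(x,y)$.
2. For each $y\in L_t$ and each tail of $y$, keep the demand $\delta(x,y)$ with the lowest $x$ on that tail, and discard the others.
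3. Discard $\delta(x,y)$ if there is a slider $\sigma(r,k)$ with $r\preceq x$ and $y\in U(k)$.

The trims are legal. For another untrimmed box of level $t$ this follows from Claim 5(c), and all other first factors lie in $S_t$. The discards are legal by Claim 4(b).

**Phase 2.** Sweep through the nodes $s\in L_t$ in order of non-increasing depth. For $y\preceq s$ put
$$c(y)=\{s\}\times\bigl(N(s)\cap N(y)\bigr).$$
Since neighborhoods are paths, $y'\preceq y\preceq s$ implies $c(y')\subseteq c(y)$.

At the node $s$, first fire every slider $\sigma(r,k)$ with top $s$ at the edge $sk$. Then, as long as some demand $\delta(x,y)$ has top $s$, trim it to $c(y)$ and perform a **round**, as follows.

The **candidates** for $c(y)$ are

- the sliders $\sigma(r,k)$ with $s\in U(r)$ and $y\in U(k)$, that is, the sliders meeting $c(y)$;
- the demands $\delta(x',y')$ with $s\in U(x')$ and $y'\prec y$.

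Choose a candidate with the lowest top. In a tie, prefer sliders to demands, and among sliders prefer one with the deepest $r$. There are three possibilities.

1. *A demand $\delta(x',y')$ is chosen.* Merge it with $c(y)$. The result is $c(y')$, and the round continues with $y'$ in place of $y$.
2. *A slider $\sigma(r,k)$ is chosen.* Merge it with $c(y)$, and fire the result $\{s\}\times\{k\}$. The round ends.
3. *There is no candidate.* Trim $c(y)$ to the new slider $\sigma(y,s)=\{s\}\times U(y)$, and discard all demands that meet it. The round ends.

When the sweep leaves $s$, no demand or slider has top $s$. So at the end of the stage only new sliders and future boxes remain.

**Claim 7.** *New sliders are disjoint from all demands and sliders, and from the box $c(y)$ of any later round. If $\sigma(r_1,k_1)$ and $\sigma(r_2,k_2)$ are created in different rounds of a stage and $r_1,r_2$ are comparable, then*
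$$[r_1,k_1]\cap[r_2,k_2]=\emptyset .$$
*In particular, the sliders of a stage are pairwise disjoint.*

*Proof.* Demands meeting a new slider are removed when it is created, and $c(y)$ is a subset of a demand. Sliders and new sliders have their second factors in different layers.

Suppose that $\sigma(r_1,k_1)$ is created first and that the two chains meet. Then $k_1$ and $k_2$ are comparable, so $k_1\preceq k_2$ by the order of the sweep. Hence $k_1\in[r_2,k_2]$. The later round used a demand $\delta(x,r_2)$ with $[r_2,k_2]\subseteq U(x)$. As $U(r_1)$ and $U(r_2)$ are nested, this demand meets $\sigma(r_1,k_1)$, a contradiction.

Finally, two intersecting sliders would have the same $k$ and, by Claim 4(b), comparable nodes $r$. ∎

**Claim 8.** *Suppose that the sweep is at $s$, and let $A\times B$ be a demand, a slider or a future box.*

*(a) If $A$ contains a node $a\preceq s$, then $s\in A$. For a future box, $A$ then contains every node above $s$ as well.*

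*(b) If $t\ge1$, $y\preceq s$, $s\in A$, and $B$ meets $N(y)$, then $A\times B$ meets $c(y)$.*

*Proof.* (a) For a demand or slider, the top of $A$ is comparable with $s$, and it has not been passed by the sweep. For a future box, $A=N(z)$ with $z\in L_{t-1}$, and Claim 4(a) applies.

(b) For a slider $\sigma(r,k)$ we have $s\in U(r)\subseteq U(k)$, so $k\in N(s)\cap N(y)$. Otherwise $B$ meets $U(y)\subseteq U(s)$, by Claim 5(c). ∎

We can now check the moves of Phase 2, apart from the merges. By Claims 7 and 8(a), every box meeting a slider $\sigma(r,k)$ with top $s$ contains $sk$, so the slider may be fired. By Claims 7 and 8, a demand $\delta(x,y)$ with top $s$ may be trimmed to $c(y)$. A box consisting of a single edge may always be fired.

In possibility 3, no slider meets $c(y)$, so the trim is legal by Claim 5(c). Let $\delta(x',y')$ meet $\{s\}\times U(y)$. Then $y'$ is comparable with $y$, by Claim 4(b). The demand is not a candidate, so $y\preceq y'$. It therefore contains the new slider and may be discarded.

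### 4.4. The merges are safe

**Lemma 9.** *Every merge in Phase 2 is safe.*

*Proof.* Let $c=c(y)$ be merged with the chosen candidate $d=A_d\times B_d$, whose top is $e$. Suppose that $b=A\times B$ meets $c$ but not $d$, and that $b'=A'\times B'$ meets $d$ but not $c$. We must show that $b$ meets $b'$.

By Claim 7, neither of them is a new slider. Since $s\in A\cap A_d$, we have $B\cap B_d=\emptyset$. Claim 5(c) gives the following.

> **(1)** If $b$ is not a slider, then $B$ meets $U(y)$.

**The position of $b'$.** We have $s\notin A'$. Otherwise $b'$ would meet $c$: directly if $d$ is a slider, and by Claim 8(b) and $c(y_d)\subseteq c$ if $d=\delta(x_d,y_d)$.

Choose $s'\in A'\cap A_d$. It lies on a chain with $s$, so Claim 8(a) gives
$$s\prec s'\preceq e .$$
We record two consequences.

> **(2)** If $b'$ is a future box, then $A'=N(z)$, where $z\in B'$ and $z\in U(s')\setminus U(s)$. By Claim 5(b), the nodes $s$ and $s'$ then have at most one window in common.

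> **(3)** If $b'=\delta(x',y')$, then $s\prec y'$.

To prove (3), note that $y'\in A'$, so $y'\preceq s$ is excluded by Claim 8(a). If $d=\sigma(r,k)$, then $y'$ and $s$ lie on the chain $U(k)$, and we are done. If $d=\delta(x_d,y_d)$, then $y'$ is comparable with $y_d$ by Claims 5(c) and 4(b). As $y_d\prec s$, we must have $y_d\prec y'$. So $y'$ is again comparable with $s$.

**The first factors meet.** We show that $s'\in A$. If $b$ is a future box, this is Claim 8(a). If $b$ is a candidate, it holds because the top of $b$ is not below $e$.

Otherwise $b=\delta(x_b,y_b)$ is a demand but not a candidate. By (1) and Claim 4(b), $y_b$ is comparable with $y$, so $y\preceq y_b$. If $d$ were a demand $\delta(x_d,y_d)$, then $U(y_d)\subseteq B\cap B_d$, which is impossible. So $d=\sigma(r,k)$ and $y_b\notin U(k)$. Since $[y,e]\subseteq U(k)$, we get $e\prec y_b$. Hence $s'\in[s,y_b]\subseteq A$.

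**The second factors meet.** We distinguish two cases according to the kind of $d$.

**Case 1: $d$ is a slider $\sigma(r,k)$.** Sliders are pairwise disjoint, so $b'$ is not a slider. Thus $B'=N(y')$ for some $y'\in U(k)$. We have $s\prec y'$. For a demand this is (3). For a future box it follows from $z\in U(y')\setminus U(s)$, as $y'$ and $s$ lie on the chain $U(k)$. Hence $U(y)\subseteq B'$, and by (1) we are done unless $b$ is a slider $\sigma(r_b,k_b)$.

In that case we need $y'\in U(k_b)$. Suppose not. Then $y'$ is above the top of $U(k_b)$, and therefore above the tops of both $b$ and $d$.

Assume first that $r$ and $r_b$ lie in the same pocket. The sets $U(r)$, $U(k)$, $U(r_b)$ and $U(k_b)$ all contain $s$, so the four nodes are pairwise comparable. If $r_b\prec r$, then $b$ would have been preferred to $d$. Also $k_b\prec k$, because $y'\in U(k)\setminus U(k_b)$. Thus $r\preceq r_b\preceq k_b\prec k$, contradicting Claim 7.

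Assume now that $r$ and $r_b$ lie in different pockets. Both windows contain $s$ and $s'$, so by (2) the box $b'$ is a demand $\delta(x',y')$. The chain $U(x')$ contains $s'$ and $y'$ but not $s$, so it crosses both $U(r)$ and $U(r_b)$. Then $s'$ lies in three windows, a contradiction.

**Case 2: $d$ is a demand $\delta(x_d,y_d)$.** Let $C$ be the pocket of $x_d$. The chain $U(x_d)$ contains $y_d\prec y\preceq s\prec s'$.

If $b=\sigma(r_b,k_b)$, then $y_d\notin U(k_b)$. Moreover, the top of $b$ is strictly above $e$, because sliders win ties. So $U(k_b)$ crosses $U(x_d)$, which gives the following.

> **(4)** If $b=\sigma(r_b,k_b)$, then $k_b$ lies in a pocket $C_b\neq C$. The windows of $C$ and $C_b$ both contain $s$ and $s'$, and no other window contains $s'$.

*Case 2.1: $b'$ is a future box.* By (2) and (4), $b$ is not a slider. By (1) and $B\cap B_d=\emptyset$, the set $B$ meets $U(y)\setminus U(y_d)$.

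By Claim 5(a), the paths $U(y_d)\subseteq U(y)\subseteq U(s)$ are initial segments of the path $U(s')$, and the node $z$ of (2) lies beyond them. The path $B'$ contains $z$ and, by Claim 5(c), a node of $U(y_d)$. It therefore contains $U(y)\setminus U(y_d)$, and meets $B$.

*Case 2.2: $b'$ is a demand $\delta(x',y')$.* By (3) we have $U(y)\subseteq B'$, so by (1) we may assume that $b=\sigma(r_b,k_b)$. By (4), $x'$ lies in $C$ or in $C_b$. Since $U(x')$ contains $s'$ but not $s$, Claim 4(b) gives $U(x')\subseteq U(x_d)$ or $U(x')\subseteq U(k_b)$. In the first case $y'\in[s,e]\subseteq U(k_b)$. So in both cases $k_b\in N(y')=B'$.

*Case 2.3: $b'$ is a slider $\sigma(r',k')$.* We show that this cannot occur. We have $y_d\in U(k')$, $s'\in U(r')$ and $s\notin U(r')$. If $r'\in C$, then $r'\prec x_d$, and $d$ would have been discarded in Phase 1. So $r'$ lies in a pocket $C'\ne C$.

The windows of $C$ and $C'$ both contain $[y_d,s']$, so $U(y)=U(y_d)\subseteq B_d$ by Claim 5(b). By (1), $b$ must be a slider $\sigma(r_b,k_b)$, and by (4) we have $C_b=C'$. The nodes $r',r_b,k_b,k'$ are all adjacent to $s'$, so they are pairwise comparable. From $s\in U(r_b)\setminus U(r')$ and $y_d\in U(k')\setminus U(k_b)$ we get $r'\prec r_b\preceq k_b\prec k'$. This contradicts Claim 7. ∎

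### 4.5. Conclusion of the construction

Stage 0 has no demands and no future boxes, so it fires the remaining sliders and leaves the family empty. All moves are legal and all merges are safe. Lemma 6 now provides the sets $Z$ and $Y$ of Theorem 2′.

## 5. Algorithmic aspects

### 5.1. Finding the guards

The layers are found in $O(m)$ time. Given $L_t$ with $t\ge1$, walk towards the root from both ends of each $N(y)$, $y\in L_t$, until an already labeled node is reached. The nodes visited form $L_{t+1}$. Pockets, tails, the ends of the chains $U(x)$, and the windows containing each node are then available in linear time.

We use (T2) freely. For a fixed set of marked nodes, a table of nearest marked ancestors finds a marked node on a given chain in constant time.

For $F=E(G)$, we implement stage $t$ in $O(|L_t|+|L_{t+1}|)$ time. Future boxes are never stored. After step 2 of Phase 1 there are at most $2|L_t|$ demands. By Claim 7 the sliders have distinct nodes $r$, so there are at most $|L_{t+1}|$ of them. Each merge consumes a demand or a slider. It therefore suffices to spend constant amortized time on each operation.

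**Sliders.** The chain $[r,k]$ of a slider lies in a window, as seen in the proof of Claim 7. By that claim, chains of sliders in the same window are disjoint. So each node lies on at most two such chains, and we store these sliders at the node. We also bucket the sliders by their tops.

For step 3 of Phase 1, let $a$ be the bottom of the tail of $y$ through $x$. We seek a slider with $r\preceq x$ and $a\preceq k$. This holds exactly when $k\in[a,x]$ or $x\in[r,k]$. Such a slider is found in constant time.

To find the best slider candidate for $c(y)$, consider each of the at most two pockets in which both $s$ and $y$ have a tail. Let $a_s$ and $a_y$ be the bottoms of these tails, and let $a$ be their lowest common ancestor. The candidates in this pocket are the remaining sliders with $a_s\preceq r$ and $a\preceq k$, and the best one has the lowest $r$. Either it is stored at $a$, or its node $r$ is the first one above $a$ that belongs to a remaining slider. The latter is found by (T3).

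**Guards.** For each window $W$, keep a stack of the guards $pk$ of this stage with $p\in W$, in order of creation. When the sweep arrives at $y\in W$, pop guards as long as $y\notin U(k)$. For a popped guard, $U(k)$ ends below $y$, so it contains no later node of $W$.

If a guard remains, let $\pi_W(y)$ be the node $p$ of the last one. Thus $\pi_W(y)$ is the highest $p\in W$ with $p\prec y$ for which there is a guard $pk$ with $y\in U(k)$. We save these values for the next stage. We also remember the last new slider $\sigma(r,k)$ with $k\in W$.

**Demands.** Before the sweep arrives at $y$, a demand $\delta(x,y)$ can neither start a round nor be a candidate. We ignore it until then. Let $W$ be the window of the pocket of $x$. On arrival at $y$, the demand has already been removed in Phase 2 exactly when $U(x)$ contains $\pi_W(y)$ or the node $k$ of the last new slider of $W$. If it has not been removed, push it onto a second stack belonging to $W$.

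This stack is ordered by the nodes $y$. Each entry points to a demand with the lowest top among itself and the earlier entries. When the sweep is at $s$, only the stacks of the at most two windows containing $s$ matter, and every demand on them has $s$ in its first factor. The pointers show whether one of them has top $s$.

Whenever a round has the current box $c(y)$, pop from these stacks all $\delta(x',y')$ with $y\preceq y'$. This includes the demand just trimmed or merged. The others contain $c(y)$, so they cannot become candidates and will be removed at the end of the round.

Now consider the last entry $\delta(x',y')$ of a stack. If $y'\prec y$, then all entries of the stack are candidates, and the pointer gives the best one. Otherwise $y'$ is incomparable with $y$. Then so is every node below $y'$, and the stack contains no candidate.

When a guard $sk$ is created, pop entries $\delta(x',y')$ as long as $y'\in U(k)$. As $U(k)$ is a chain containing $s$, this removes exactly the stacked demands that contain $sk$. Each demand is pushed and popped at most once.

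**Starting the next stage.** It remains to produce the demands that survive step 2 of Phase 1 in stage $t-1$, without listing the edges of level $t-1$.

Let $yz$ be such an edge, with $y\in L_t$, and let $a$ be the bottom of the tail of $z$ through $y$. Guards of stages earlier than stage $t$ have an end beyond $L_{t+1}$, so they do not see $yz$. Hence the box of $yz$ has been removed exactly when some guard $pk$ of stage $t$ satisfies
$$y\in U(k)\quad\text{and}\quad a\preceq p .$$

Call $y$ **saturated** by the guard $pk$ if $y\in U(k)$ and $y\preceq p$. This guard sees every edge $yz$ with $z\in U(y)$. The nodes saturated by one guard form a chain. Using (T3) to skip the nodes already visited, we find all saturated nodes, and one saturating guard for each, in linear time.

If $y$ is not saturated, then every guard $pk$ with $y\in U(k)$ has $p\prec y$, and $p$ shares a window with $y$. So the box of $yz$ has been removed if and only if $a\preceq\pi_W(y)$ for a window $W$ containing $y$. The nodes $a\preceq y$ for which this fails form a subtree of the pocket with at most two subtrees deleted. In a preorder of the pocket, they form at most three intervals.

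Process the unsaturated nodes $y$ in order of non-increasing depth. Set $f(a)=y$ for every node $a$ in these intervals that has no value yet. By (T3), applied to the preorder list, this takes $O(|L_t|)$ time. For a tail of $z$ with bottom $a$, the demand to keep is $\delta(f(a),z)$. There is none if $f(a)$ is undefined.

If $F$ is given as a list, we instead apply the constant time test above to each of its edges, and keep the lowest survivor on each tail. Summing over the stages gives the time bounds of Theorem 2′ for $Z$.

### 5.2. Finding the witnesses

We record the rounds and firings, and undo them as in the proof of Lemma 6. The only non-trivial task is to decide, when a merge at $s\in L_t$ is undone, whether another member of $I$ meets $c(y)$.

Call an edge **chosen** once its box or its demand belongs to $I$. It then stays chosen. Let $xy$ and $x'y'$ be distinct chosen edges whose ends $x,x'$ farther from $\rho$ lie in the same pocket. Then $y$ and $y'$ lie in one window, so $U(y)$ meets $U(y')$. Hence $U(x)\cap U(x')=\emptyset$, and in particular $x$ and $x'$ are incomparable. We can therefore **register** each chosen edge $xy$ at all nodes of $U(x)$, with at most two edges registered at any node.

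New sliders do not meet $c(y)$. The other members of $I$ are tested as follows.

*Demands.* A demand meeting $c(y)$ belongs to one of the at most two edges registered at $s$.

*Future boxes.* These members of $I$ do not change while stage $t$ is undone. By Claim 5(c), $N(z)\times N(z')$ meets $c(y)$ exactly when $z\in U(s)$ and $N(z')$ meets $U(y)$.

- Suppose that $z'\in L_{t-2}$. By incomparability, at most one such chosen edge has $z$ on the chain $U(s)$. We find it by a table of marked ancestors and test it.
- Suppose that $z'\in L_t$. If $z\in U(y)$, the boxes do meet, and a second table detects this. Otherwise they can meet only if $U(z')$ contains an end of $U(y)$. We test the at most four edges registered at these ends.

The tables cost $O(|L_{t-1}|)$ time.

*Sliders.* Among the sliders of $I$ in one pocket with $s\in U(r)$, the one with the highest $r$ also has the highest $k$, by Claim 7. It is the only one that needs testing, and we store it for the window of that pocket.

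The reversed sweep descends this window, and a slider joins $I$ at a node of its own $U(r)$. It replaces the stored slider if its $r$ is higher or nothing is stored. When the sweep passes below $U(r)$ of the stored slider, it is also below the first factors of all the sliders this one superseded, and we clear the entry.

Each test takes constant time. This completes the proof of Theorem 2′. ∎

### 5.3. Finding the $r$-stars

Let $G=G(D)$ and $F=E(G)$. We first cover $F$ by $O(n)$ boxes, each consisting of edges seen by a single guard. For the edges of level $t-1\ge1$, take

- $\{y\}\times U(y)$ for each saturated $y\in L_t$, with its saturating guard;
- $[p,\operatorname{top}U(k)]\times U(p)$ for each guard $pk$ of stage $t$, with that guard;
- $[f(a),u]\times\{z\}$ for each tail $[a,u]$ of a node $z\in L_{t-1}$ for which $f(a)$ is defined, with a guard contained in $\delta(f(a),z)$.

The first two kinds cover the edges whose boxes were removed in stage $t$, and the third kind covers the rest. Section 5.1 identifies, for every demand, a guard or a (possibly new) slider contained in it. Every slider eventually yields a guard. So all these guards are known.

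The points represented by the edges of such a box form a product of two intervals. Taking closures, we obtain $O(n)$ rectangles that cover $D$, each seen entirely by its guard. Assign the corners of each rectangle to its guard.

To the guard $g=h\cap v$ assign also the at most four points $h'\cap v'$, where $h'$ is next to $h$ on the path $N(v)$, $v'$ is next to $v$ on the path $N(h)$, and the two chords meet. The rectangles that these points span with $g$ fill a neighborhood of $g$ in $D$.

Let $R_g$ be the union of the non-degenerate rectangles spanned by $g$ and its assigned points. This is an $r$-star contained in $D$, bounded by at most four staircases. The sets $R_g$ are closed and cover $D$ apart from finitely many lines, so they cover $D$. They have $O(n)$ vertices in total.

Each staircase is obtained by one scan, once the assigned points of its quadrant are sorted by horizontal distance from $g$. For an assigned point $q$, the chord $v(q)$ is a node of the path $N(h)$. We may therefore sort by its distance from $v$ in $T_V$, which is an integer of size $O(n)$. A single radix sort handles all guards and quadrants. The proof of Theorem 2 is complete. ∎

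**Corollary 10.** *A smallest set of point guards that sees the boundary of $D$, or all vertices of $D$, can be computed in $O(n)$ time.*

*Proof.* The vertices and the ends of the critical chords divide the boundary into $O(n)$ points and open segments. Each of them is represented by one edge of $G(D)$, and these edges can be listed using (T1). Apply Theorem 2′. ∎

For staircase vision, guards and witnesses satisfy the same min–max equality [14]. The sets that replace our neighborhoods are then subtrees rather than paths, so Claim 4 no longer applies. We leave open whether that problem can also be solved in linear time.
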